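\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Gaussian--polynomial solutions of the Boltzmann equation]
{The Gaussian--polynomial solutions\\ of the Boltzmann equation\\ and the rigidity of the Bobylev--Krook--Wu mode}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the nonnegative solutions of the spatially inhomogeneous Boltzmann equation which are, in the velocity variable, finite sums of polynomials times Maxwellians. For hard spheres and for all inverse power laws, they are the local Maxwellians, with one exception: the Bobylev--Krook--Wu mode of Maxwell molecules and its Nikol'skii transforms. The result is local in time and space, and no symmetry is assumed. For non-Maxwellian power laws, and for the Landau--Coulomb equation, it extends to anisotropic Gaussians and to solutions of arbitrary sign. In these cases the proof uses the growth of the collision operator at imaginary velocities. For Maxwell molecules it uses a triangular system of moments of half-integer order, whose diagonal does not vanish because $\pi$ is transcendental.
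\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

This paper concerns the exact solutions of the Boltzmann equation
\begin{equation}\label{BE}
\partial_t f+v\cdot\nabla_x f=Q(f,f),\qquad (t,x)\in\Omega,\quad v\in\R^3,
\end{equation}
where $\Omega\subset\R\times\R^3$ is open and connected. No initial or boundary condition is imposed. The collision operator is
$$
Q(g,f)(v)=\int_{\R^3}\int_{\Sp}|v-v_*|^{\gamma}\,b(\cos\theta)\big(g(v'_*)f(v')-g(v_*)f(v)\big)\,d\sigma\,dv_*,
$$
with
$$
v'=\frac{v+v_*}{2}+\frac{|v-v_*|}{2}\sigma,\qquad v'_*=\frac{v+v_*}{2}-\frac{|v-v_*|}{2}\sigma .
$$
Here $\theta\in[0,\pi]$ is the angle between $\sigma$ and $v-v_*$, and the azimuth of $\sigma$ is integrated first. Our standing assumption is
\begin{equation}\label{kernel}
\gamma\ge-3,\qquad b\ge0,\qquad 0<\int_{\Sp}\theta^2\,b(\cos\theta)\,d\sigma<\infty .
\end{equation}
Hard spheres correspond to $\gamma=1$ and constant $b$. The repulsive potential $r^{-\nu}$, $\nu>1$, gives $\gamma=1-4/\nu$ and $b\approx\theta^{-2-2/\nu}$ near $\theta=0$; see \cite{Cer}. The case $\nu=4$, $\gamma=0$ is that of Maxwell molecules, and we call the corresponding $b$ the \emph{Maxwell kernel}.

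Put $M_T(v)=(2\pi T)^{-3/2}e^{-|v|^2/(2T)}$. The solutions of \eqref{BE} which are local Maxwellians $\rho M_T(v-u)$ have been known since Boltzmann; see \cite{Grad}. When $\gamma=0$, there is also the spatially homogeneous solution of Bobylev \cite{Bob75} and Krook and Wu \cite{KW}, found earlier by Krupp (see \cite{Ernst}):
\begin{equation}\label{BKW}
F(s,v)=\rho_0\,(1+k\Delta_v)M_{\Theta-2k}(v),\qquad k=k_0e^{-\mu\rho_0s},\qquad \mu=\frac14\int_{\Sp}b\sin^2\theta\,d\sigma .
\end{equation}
The constants $\rho_0,\Theta,k_0$ are positive, and $F\ge0$ exactly when $5k\le\Theta$. The transformation of Nikol'skii \cite{Nik} turns it into
\begin{equation}\label{Nik}
f(t,x,v)=F\big(s(t),\,l(t)v-l_1x-v_0\big),\qquad l(t)=l_0+l_1t>0,\qquad s'=l^{-3},
\end{equation}
with $l_0,l_1\in\R$ and $v_0\in\R^3$. We call \eqref{Nik} a \emph{BKW solution}.

Since the discovery of \eqref{BKW}, other solutions in closed form have been sought; see \cite{Bob84,BC,Ernst}. Is there an analogue for hard spheres? Is there one of higher degree, one with stress or heat flux, or one made of several Maxwellians? We answer these questions in the following class.

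\begin{definition}
A Gaussian sum is a function
\begin{equation}\label{sum}
f(v)=\sum_{j=1}^N P_j(v)e^{-q_j(v)},\qquad q_j(v)=\tfrac12A_jv\cdot v-a_j\cdot v,
\end{equation}
where $N\ge0$, the $P_j$ are nonzero real polynomials, the $A_j$ are real symmetric positive definite matrices, $a_j\in\R^3$, and the $q_j$ are distinct. It is a Maxwellian sum if all the $A_j$ are scalar matrices.
\end{definition}

The Maxwellian sums include the truncated Hermite expansions of Grad \cite{Grad}, of any order, and the bimodal distributions of Mott-Smith \cite{MS}. We write $\Sch$ for the Schwartz space. Our main result reads as follows.

\begin{theorem}\label{main}
Consider hard spheres, or the potential $r^{-\nu}$ with $\nu>1$. Let $f\in C^\infty(\Omega;\Sch(\R^3))$ be a nonnegative solution of \eqref{BE} such that $f(t,x,\cdot)$ is a Maxwellian sum for every $(t,x)\in\Omega$. Then either $f(t,x,\cdot)$ is a multiple of a Maxwellian for every $(t,x)$, or $\nu=4$ and $f$ is a BKW solution on $\Omega$.
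\end{theorem}

The number of terms and their degrees may depend on $(t,x)$, and no regularity is required of the individual terms. Theorem \ref{main} is a consequence of two more precise statements.

\begin{theorem}\label{nonmax}
Assume \eqref{kernel} with $\gamma\notin\{0,2,4,\dots\}$.

\noindent$(i)$ If the Gaussian sum \eqref{sum} satisfies $Q(f,f)=\sum_jR_je^{-q_j}$ for some polynomials $R_j$, then it is a multiple of a Maxwellian.

\noindent$(ii)$ Let $f\in C^1(\Omega;\Sch(\R^3))$ be any real solution of \eqref{BE}. The points at which $f(t,x,\cdot)$ is a Gaussian sum but not a multiple of a Maxwellian form a null set. This set is empty if $f(t,x,\cdot)$ is a Gaussian sum at every point of $\Omega$.

\noindent Both statements also hold for the Landau operator with the same exponents $\gamma$, including the Coulomb case $\gamma=-3$.
\end{theorem}

\begin{theorem}\label{max}
Assume \eqref{kernel} with $\gamma=0$. Let $f\in C^\infty(\Omega;\Sch(\R^3))$ be a nonnegative solution of \eqref{BE} which is a Gaussian sum at every point of $\Omega$. Suppose that one of the following holds:

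\noindent$(a)$ $N\le1$ at every point;

\noindent$(b)$ $b$ is the Maxwell kernel, and at every point each matrix $A_i-A_j$ is zero or invertible.

\noindent Then either $f(t,x,\cdot)$ is a multiple of a Maxwellian at every point, or $f$ is a BKW solution on $\Omega$.
\end{theorem}

\begin{remark}
Theorem \ref{nonmax}$(ii)$ and its proof are unchanged if one adds to \eqref{BE} a linear differential operator in $v$ whose coefficients are polynomial in $v$. This covers external forces, Lorentz forces, friction and Fokker--Planck thermostats.
\end{remark}

\begin{remark}
For $\gamma=0$ we do not treat sums with $N\ge2$ outside case $(b)$. In particular, we leave them open for the model kernel $b=1/(4\pi)$, for which one step of our proof is false (Remark \ref{iso}). Also, the explicit solutions of infinite energy discussed in \cite{BC} lie outside our class.
\end{remark}

We now compare with earlier work. For $\gamma=0$ and constant $b$, Bobylev and Cercignani \cite{BC} gave evidence that the only self-similar solutions in closed form are \eqref{BKW} and two solutions of infinite energy. Cornille \cite{Cor} studied closed solutions of Kac's model. Wang, Zhao, Xu and Hu \cite{WZXH} considered the homogeneous and isotropic equation for massless relativistic particles, with a single exponential times a polynomial, and singled out the BKW form by comparing degrees. A comparison of degrees is also the first step of our Lemma \ref{degree}. For bimodal distributions, Hosokawa and Yamamoto \cite{HY} excluded an exact shock profile at infinite Mach number, and Gordevskii \cite{Gor} constructed approximate solutions for hard spheres with arbitrarily small residual. By Theorem \ref{nonmax}, the residual of a smooth sum of two distinct Maxwellians cannot vanish on an open set. Finally, Khalil and Bravo-Gadea \cite{KB} recently classified the local Maxwellian solutions under general external forces. We know of no earlier classification of the Maxwellian sums, even in the homogeneous case.

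Section \ref{S2} collects the facts that we need on the angular part of $Q$ and on families of Gaussian sums. In Section \ref{S3} we compute the behaviour of $Q$ at large imaginary velocities. Section \ref{S4} deals with $\gamma=0$. The theorems are proved in Section \ref{S5}. The Appendix establishes an arithmetic property of the Maxwell kernel.

\section{Preliminaries}\label{S2}

We use $\hat h(\zeta)=\int e^{-i\zeta\cdot y}h(y)\,dy$, and we write $E:E'=\tr(EE')$ for symmetric matrices. We put
$$
\Pi(z)=z\otimes z-\tfrac13|z|^2I .
$$
The representation \eqref{sum} is unique, because along almost every ray one term of a nonempty sum dominates all the others.

\smallskip\noindent
{\bf Diagonalization of the angular operator.} Let $h$ be a $C^2$ function on $\Sp$, and let $\bar h_\theta(\omega)$ be its mean on the circle of angular radius $\theta$ about $\omega$. Then
\begin{equation}\label{circle}
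|\bar h_\theta(\omega)-h(\omega)|\le C\min\big(\|h\|_{\infty},\,\theta^2\|h\|_{C^2}\big),
\end{equation}
with the norms taken on the enclosed cap. For smooth $h$ on $\R^3$ we can therefore define
$$
\cB h(z)=\int_{\Sp}b\Big(\frac{z}{|z|}\cdot\sigma\Big)\big(h(|z|\sigma)-h(z)\big)\,d\sigma,\qquad \cB h(0)=0 .
$$
Let $L_\ell$ be the Legendre polynomials. By the Funk--Hecke formula, $\cB$ multiplies the spherical harmonics of degree $\ell$ by $-\beta_\ell$, where
$$
0\le\beta_\ell=\int_{\Sp}b\,\big(1-L_\ell(\cos\theta)\big)\,d\sigma\le C\ell(\ell+1),\qquad \beta_2>0 .
$$
Thus $\cB$ preserves the homogeneous polynomials of each degree, and
\begin{equation}\label{quad}
\cB(Ez\cdot z)=-\beta_2\,E:\Pi(z).
\end{equation}

The harmonic oscillator $-\Delta+|z|^2$ has an orthonormal basis of eigenfunctions $R_{n,\ell}(|z|)Y_\ell^m(z/|z|)$, with eigenvalues $4n+2\ell+3$. This basis diagonalizes both $\cB$ and the Fourier transform, and $\Sch$ consists of the series with rapidly decreasing coefficients. Hence $\cB$ is continuous and symmetric on $\Sch$, extends to $\Sch'$, and \emph{commutes with the Fourier transform}. This commutation is the basis of Bobylev's method \cite{Bob84}; see also \cite{ADVW} for general kernels.

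On functions of $(y,y_*)\in\R^6$, we let $\cB$ act in the variable $y-y_*$, with $y+y_*$ fixed. It has the same properties there, and it commutes with multiplication by functions of $y+y_*$ and $|y-y_*|^2$. As in \cite{GS,ISV}, we write
\begin{equation}\label{lift}
Q(g,f)(v)=\int_{\R^3}|y|^\gamma\,\cB(f\otimes g)(v,v+y)\,dy .
\end{equation}
The integral converges also for $\gamma=-3$, since $\cB(f\otimes g)(v,v)=0$. Up to a positive factor, the Landau operator is \eqref{lift} with $\cB$ replaced by the spherical Laplacian. Then $\beta_\ell=\ell(\ell+1)$, and all the above remains valid.

\smallskip\noindent
{\bf The Laplace transform for $\gamma=0$.} The transform $\phi(\xi)=\int e^{\xi\cdot v}f(v)\,dv$ of \eqref{sum} is
\begin{equation}\label{lap}
\phi=\sum_{j=1}^Np_je^{S_j},\qquad S_j(\xi)=\tfrac12C_j\xi\cdot\xi+u_j\cdot\xi,
\end{equation}
where $C_j=A_j^{-1}$, $u_j=C_ja_j$, and $p_j$ is a polynomial of the same degree as $P_j$. For the Boltzmann operator with $\gamma=0$, Bobylev's identity \cite{Bob84}, continued analytically along each line, says that the transform of $Q(f,f)$ is $\Gamma(\phi,\phi)$. Here
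$$
\Gamma(\phi,\psi)(\xi)=\frac12\int_{\Sp}b\,\big[\phi(\xi^+)\psi(\xi^-)+\phi(\xi^-)\psi(\xi^+)-\phi(\xi)\psi(0)-\phi(0)\psi(\xi)\big]\,d\sigma,
$$
$\xi^\pm=(\xi\pm|\xi|\sigma)/2$, and $\theta$ is now the angle between $\xi$ and $\sigma$. The vectors $\xi^\pm$ are orthogonal and their sum is $\xi$. Hence
\begin{equation}\label{gauge}
\Gamma(e^S\psi,e^S\psi)=e^S\,\Gamma(\psi,\psi)\qquad\text{if }S=\tfrac12T|\xi|^2+u\cdot\xi .
\end{equation}
Moreover, $\Gamma$ sends homogeneous polynomials of degrees $n$ and $m$ to a homogeneous polynomial of degree $n+m$. For radial functions, this is the triangular action on the eigenfunctions of the harmonic oscillator used in \cite{LMPX} and \cite[Proposition 2.1]{LX}.

\smallskip\noindent
{\bf Families of Gaussian sums.} The next lemma allows us to differentiate the terms of a Gaussian sum. We write $z=(t,x)$.

\begin{lemma}\label{family}
Let $f\in C^k(\Omega;\Sch)$, $1\le k\le\infty$. The set of points where $f(z,\cdot)$ is a Gaussian sum is a countable union of compact sets $Z_m$ with the following property. Near $Z_m$ there is a family of Gaussian sums, with fixed $N$, fixed degrees, and coefficients of class $C^k$ in $z$, which equals $f$ on $Z_m$.
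\end{lemma}

\begin{proof}
The case $N=0$ is trivial. Fix $N\ge1$ and the degrees. The sums \eqref{sum} then form a family $G_\vartheta$, with $\vartheta$ in an open subset of some $\R^L$. A directional derivative of $G_\vartheta$ has the form $\sum(\dot P_j-P_j\dot q_j)e^{-q_j}$. If it vanishes, then $\dot P_j=P_j\dot q_j$ for each $j$. Since $\deg\dot P_j\le\deg P_j$ and $\dot q_j(0)=0$, we get $\dot q_j=\dot P_j=0$.

So for each parameter value there are $v_1,\dots,v_L$ such that $\vartheta\mapsto(G_\vartheta(v_i))_{i}$ is a diffeomorphism near that value. Cover the parameter set by countably many compact sets, each contained in the domain of such a diffeomorphism. Cover $\Omega$ by countably many closed balls. The points $z$ of one ball for which $f(z,\cdot)=G_\vartheta$, with $\vartheta$ in one of these compact sets, form a compact set. Near it we define $\vartheta(z)$ by applying the inverse diffeomorphism to $(f(z,v_i))_i$.
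\end{proof}

\section{The collision operator at imaginary velocities}\label{S3}

In this section $\gamma\notin\{0,2,4,\dots\}$, and $Q$ is the Boltzmann or the Landau operator. The aim is to show that at imaginary velocities $Q$ behaves like a pointwise product, up to a power of $|v|$. We start with a standard expansion.

\begin{lemma}\label{symbol}
Let $\Lambda\in\Sch'(\R^d)$, $\chi\in\Sch(\R^d)$ and $\zeta\in\R^d$. Then $J(\lambda)=\langle\Lambda,e^{-i\lambda\zeta\cdot y}\chi\rangle$ grows at most polynomially as $\lambda\to+\infty$. If $\hat\Lambda$ coincides, on an open cone containing $\zeta\neq0$, with a smooth function $K$ homogeneous of degree $m$, then
$$
J(\lambda)\sim\sum_\alpha\frac{i^{|\alpha|}}{\alpha!}\,\partial^\alpha\chi(0)\,\partial^\alpha K(\zeta)\,\lambda^{m-|\alpha|}.
$$
\end{lemma}

\begin{proof}
The first claim holds because $\Lambda$ is tempered. Next, $J(\lambda)=(2\pi)^{-d}\langle\hat\Lambda,\hat\chi(\lambda\zeta-\cdot)\rangle$. Cutting off $\hat\chi(\eta)$ smoothly to $|\eta|\le\varepsilon\lambda$ changes this by $O(\lambda^{-\infty})$. In the remaining integral, expand $K(\lambda\zeta-\eta)$ in $\eta$ by Taylor's formula.
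\end{proof}

We apply this to the distribution on $\R^6$ given by
$$
\langle\Lambda,G\rangle=\int_{\R^3}|y|^\gamma\big(\cB G(0,y)+\cB G(y,0)\big)\,dy .
$$
By \eqref{lift},
\begin{equation}\label{QL}
Q(f,g)(v)+Q(g,f)(v)=\langle\Lambda,\,f(v+\cdot)\otimes g(v+\cdot)\rangle .
\end{equation}
Away from the origin, the Fourier transform of $|y|^\gamma$ is $\varphi(|\zeta|^2)$, where $\varphi(s)=c_\gamma s^{-(3+\gamma)/2}$ if $\gamma>-3$. We have $c_\gamma\ne0$ because $|y|^\gamma$ is not a polynomial. For $\gamma=-3$ we take the finite part of $|y|^{-3}$, and then $\varphi(s)=-2\pi\log s+\mathrm{const}$. In every case, $\varphi''$ \emph{has no zero on} $(0,\infty)$.

\begin{lemma}\label{K}
Write $X=(\zeta+\zeta_*)/2$ and $Z=(\zeta-\zeta_*)/2$. On the cone $\{\zeta\cdot\zeta_*>0\}=\{|Z|<|X|\}$, the distribution $\hat\Lambda$ is a smooth function $K(\zeta,\zeta_*)$, homogeneous of degree $-3-\gamma$ and real analytic where $Z\ne0$. As $Z\to0$,
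\begin{equation}\label{Kdiag}
K=-4\beta_2\,\varphi''(|X|^2)\,\Pi(X)Z\cdot Z+O(|Z|^4).
\end{equation}
Moreover, $K(\alpha\omega,\alpha'\omega)\ne0$ if $\omega\ne0$ and $\alpha,\alpha'$ are distinct positive numbers.
\end{lemma}

\begin{proof}
We have $\Lambda=\cB(\delta\otimes|\cdot|^\gamma+|\cdot|^\gamma\otimes\delta)$. The operator $\cB$ commutes with the Fourier transform, and with cutoff functions of $(X,|Z|^2)$. Hence, on the cone,
$$
K=\cB_Z\big[\varphi(|X+Z|^2)+\varphi(|X-Z|^2)\big],
$$
and $K$ is smooth there. It is homogeneous also for $\gamma=-3$, because $\cB$ annihilates constants.

Near a point with $Z\ne0$, parametrize $\sigma$ by an analytic orthonormal frame with first vector $Z/|Z|$. Since $\big|X\pm|Z|\sigma\big|\ge|X|-|Z|>0$, the difference integrated in $\cB$ extends holomorphically to a neighbourhood independent of $\sigma$. Its azimuthal mean is $O(\theta^2)$ there. This proves the analyticity, which is obvious in the Landau case.

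The bracket equals $2\varphi+2\varphi'|Z|^2+4\varphi''(X\cdot Z)^2+O(|Z|^4)$, with $\varphi,\varphi',\varphi''$ evaluated at $|X|^2$. The angular derivatives of the remainder obey the same bound. So \eqref{Kdiag} follows from \eqref{quad}.

Finally, let $Z\neq0$ be parallel to $X$. At the point $|Z|\sigma$, the bracket equals $h(\cos\theta)$, where
$$
h(s)=\varphi(|X|^2+|Z|^2+2sX\cdot Z)+\varphi(|X|^2+|Z|^2-2sX\cdot Z).
$$
This function is even, and strictly convex or strictly concave. Thus $h(\cos\theta)-h(1)$ has a fixed strict sign for $0<\theta<\pi$, and $K\ne0$. In the Landau case, $K=-2h'(1)\ne0$.
\end{proof}

Let $f_j=P_je^{-q_j}$ be the terms of \eqref{sum}. Let $n_j=\deg P_j$, and let $H_j$ be the homogeneous part of $P_j$ of degree $n_j$. For $f=f_j$ and $g=f_k$, formula \eqref{QL} defines an entire function of $v$. For $\omega\in\R^3\setminus\{0\}$ and $\lambda>0$, put
$$
I_{jk}(\lambda)=e^{(q_j+q_k)(i\lambda\omega)}\big[Q(f_j,f_k)+Q(f_k,f_j)\big](i\lambda\omega).
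$$
Since $q_j(v+y)=q_j(v)+q_j(y)+A_jv\cdot y$, we have
\begin{equation}\label{Ijk}
I_{jk}=\big\langle\Lambda,\ e^{-i\lambda(A_j\omega\cdot y+A_k\omega\cdot y_*)}P_j(i\lambda\omega+y)P_k(i\lambda\omega+y_*)e^{-q_j(y)-q_k(y_*)}\big\rangle .
\end{equation}
Expand the polynomials in powers of $\lambda$ and apply Lemma \ref{symbol}. We see that $I_{jk}$ always grows at most polynomially. If $A_j\omega\cdot A_k\omega>0$, it has a complete asymptotic expansion in decreasing powers $\lambda^{m-\gamma}$, $m\in\mathbb Z$. This condition holds whenever $A_j=A_k$ or $A_j$ is scalar.

\begin{proposition}\label{nonzero}
For almost every $\omega$, the following holds.

\noindent$(i)$ If $f_j$ is not a multiple of a Maxwellian, the expansion of $I_{jj}$ is not zero.

\noindent$(ii)$ If $A_j$ is scalar and $k\ne j$, the expansion of $I_{jk}$ is not zero.
\end{proposition}

\begin{proof}
{\bf 1). Equal matrices.} Let $A_j=A_k=A$ and $X=A\omega$. By \eqref{Kdiag}, the terms with $|\alpha|\le1$ in Lemma \ref{symbol} vanish. Those with $|\alpha|=2$ add up to
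$$
\lambda^{-5-\gamma}\beta_2\varphi''(|X|^2)\,\Pi(X):(\nabla_y-\nabla_{y_*})^{\otimes2}\chi(0).
$$
So the coefficient of $\lambda^{n_j+n_k-5-\gamma}$ in $I_{jk}$ is
$$
i^{n_j+n_k}H_j(\omega)H_k(\omega)\,\beta_2\varphi''(|X|^2)\ \Pi(X):\big[(a_j-a_k)\otimes(a_j-a_k)-2A\big].
$$
The form $X\mapsto\Pi(X):E$ vanishes identically only if $E$ is scalar. This proves $(i)$ when $A_j$ is not scalar, and $(ii)$ when $A_k=A_j$.

\smallskip
{\bf 2). A Maxwellian times a polynomial.} Let $A_j$ be scalar and $n_j\ge1$. We drop the index $j$. The function $e^{-q}\otimes e^{-q}$ is invariant under collisions, so
$$
I_{jj}=2\int_{\R^3}|y|^\gamma e^{-i\lambda X\cdot y}e^{-q(y)}R(i\lambda\omega,y)\,dy,\qquad R(v,y)=\cB(P\otimes P)(v,v+y).
$$
The polynomial $P(V+Z)P(V-Z)$ is even in $Z$, and its part quadratic in $Z$ is $(P\nabla^2P-\nabla P\otimes\nabla P)(V)Z\cdot Z$. Therefore every monomial $v^\alpha y^{\alpha'}$ of $R$ has $|\alpha'|\ge2$ and $|\alpha|+|\alpha'|\le2n$. By Lemma \ref{symbol} for $|y|^\gamma y^{\alpha'}$, it contributes $O(\lambda^{|\alpha|-|\alpha'|-3-\gamma})$.

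The largest order comes from $|\alpha'|=2$, $|\alpha|=2n-2$. By \eqref{quad}, these monomials add up to
$$
-\tfrac14\beta_2\,W(v):\Pi(y),\qquad W=H\nabla^2H-\nabla H\otimes\nabla H .
$$
The Fourier transform of $|y|^\gamma\Pi(y)$ at $X$ is $-4\varphi''(|X|^2)\Pi(X)$, and $X$ is parallel to $\omega$. So the coefficient of $\lambda^{2n-7-\gamma}$ is a nonzero multiple of $W(\omega):\Pi(\omega)$.

Write $H=|\omega|^{2m}G$, where $G$ is not divisible by $|\omega|^2$. Euler's identity gives
\begin{align*}
-3\,W(\omega):\Pi(\omega)&=3nH^2+|\omega|^2\big(H\Delta H-|\nabla H|^2\big)\\
&=|\omega|^{4m}\Big[(3n+2m)G^2+|\omega|^2\big(G\Delta G-|\nabla G|^2\big)\Big].
\end{align*}
The irreducible polynomial $|\omega|^2$ does not divide $G^2$, so the last bracket is not zero. This completes $(i)$.

\smallskip
{\bf 3). Different matrices.} Let $A_j=\alpha I\ne A_k$. The coefficient of $\lambda^{n_j+n_k-3-\gamma}$ is
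$$
i^{n_j+n_k}H_j(\omega)H_k(\omega)K(\alpha\omega,A_k\omega).
$$
The last factor is real analytic on $\R^3\setminus\ker(A_k-\alpha I)$. Each component of this set contains an eigenvector of $A_k$ with eigenvalue different from $\alpha$. At such a vector the factor is nonzero, by Lemma \ref{K}. Hence it is nonzero almost everywhere.
\end{proof}

\section{The Gaussian sums for Maxwellian molecules}\label{S4}

In this section $\gamma=0$, and $f$ satisfies the assumptions of Theorem \ref{max}. We work on a small cylinder $U\subset\Omega$, the product of an interval and a ball. We assume that on $U$ the solution is given by \eqref{sum} with fixed $N\ge1$, fixed degrees and smooth coefficients. Its transform \eqref{lap} is positive and satisfies
\begin{equation}\label{lapeq}
\Gamma(\phi,\phi)=\sum_j\tilde p_je^{S_j},\qquad \tilde p_j=e^{-S_j}(\partial_t+\nabla_x\cdot\nabla_\xi)(p_je^{S_j}).
\end{equation}
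The $\tilde p_j$ are polynomials in $\xi$.

\smallskip\noindent
{\bf The dominant term.} As in the classical proofs of Maxwellian lower bounds, we first use the positivity of the gain term.

\begin{lemma}\label{hot}
At each point of $U$ there is an index, say $j=1$, such that $C_1=TI$ is scalar and $TI-C_j$ is positive definite for all $j\ge2$.
\end{lemma}

\begin{proof}
We claim that, for $|\xi|\ge1$,
\begin{equation}\label{gain}
\int_{\theta\ge|\xi|^{-2}}b\,\phi(\xi^+)\phi(\xi^-)\,d\sigma\le C|\xi|^C\max_je^{S_j(\xi)} .
\end{equation}
By \eqref{lapeq}, $\Gamma(\phi,\phi)$ obeys this bound. So does the loss term on $\theta\ge|\xi|^{-2}$, by \eqref{kernel}. For $\theta\le|\xi|^{-2}$ we have $|\xi^-|\le|\xi|^{-1}$ and $S_j(\xi^+)=S_j(\xi)+O(1)$. By \eqref{circle}, the contribution of these angles also obeys the bound, and \eqref{gain} follows.

Call $\eta$ generic if it is not a zero of the leading part of any $p_j$, nor of any nonzero form among $(C_i-C_j)\eta\cdot\eta$ and $(u_i-u_j)\cdot\eta$. Locally uniformly on the generic set,
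$$
\log\phi(k\eta)=\max_jS_j(k\eta)+O(\log k),\qquad k\to+\infty .
$$
Call a pair of nonzero orthogonal vectors $(\eta,\eta')$ admissible if $|\eta'|/|\eta|=\tan(\theta_0/2)$ for some $\theta_0\in(0,\pi)$ in the essential support of $\theta\mapsto b(\cos\theta)$. Such a pair is $(\xi^+,\xi^-)$ for $\xi=\eta+\eta'$ and some $\sigma_0$ at angle $\theta_0$ from $\xi$.

Put $H(\eta)=\max_jC_j\eta\cdot\eta$. Suppose that $\eta,\eta',\xi$ are generic. Apply \eqref{gain} at $k\xi$, keep only a small neighbourhood of $\sigma_0$, let $k\to\infty$, and then shrink the neighbourhood. This gives
\begin{equation}\label{super}
H(\eta)+H(\eta')\le H(\eta+\eta').
\end{equation}
Almost every rotation makes the three vectors generic. So \eqref{super} holds for all admissible pairs, by continuity.

If $\xi$ minimizes $H$ on $\Sp$, then \eqref{super} shows that every point at angle $\theta_0/2$ from $\xi$ is also a minimizer. Using this twice, we see that the set of minimizers is open. It is also closed, so $H=T|\eta|^2$ for some $T>0$. Thus $C_j\le TI$ for all $j$, with equality for at least one $j$. This proves the lemma in case $(a)$.

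In case $(b)$, all pairs of nonzero orthogonal vectors are admissible, by Lemma \ref{arith}. Put $h(\eta)=\max\{u_j\cdot\eta:\ C_j=TI\}$. The terms of order $k^2$ now cancel exactly, and the same argument gives \eqref{super} for $h$. As $h$ is subadditive, it is additive on orthogonal pairs. For orthonormal $e,e'$ we obtain
$$
2h(e')=h(e'+e)+h(e'-e)=2h(e')+h(e)+h(-e).
$$
So $h(e)+h(-e)=0$ for all $e$, and only one index has $C_j=TI$. For the other indices, $C_1-C_j=C_1(A_j-A_1)C_j$ is invertible and positive semidefinite, hence positive definite.
\end{proof}

The index in Lemma \ref{hot} is locally constant, hence constant on $U$. We write
$$
S_1=\tfrac12T|\xi|^2+u\cdot\xi,\qquad \phi=e^{S_1}(p+r),\qquad p=p_1,\qquad\tilde p=\tilde p_1 .
$$
By the lemma, $r$ is a Gaussian sum in $\xi$. The function $\Gamma(r,r)$ is rapidly decreasing, by \eqref{circle} and the identity $|\xi^+|^2+|\xi^-|^2=|\xi|^2$. So \eqref{gauge} and \eqref{lapeq} give
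\begin{equation}\label{pr}
2\Gamma(p,r)=\tilde p-\Gamma(p,p)+O(|\xi|^{-\infty}).
\end{equation}

\begin{lemma}\label{degree}
Either $p$ is independent of $\xi$, or $\nabla_xT=0$ and $p=\rho+w\cdot\xi+c|\xi|^2$ with $c>0$.
\end{lemma}

\begin{proof}
Let $n=\deg p\ge1$, and let $H$ be the leading part of $p$. Since $p+r>0$, we have $H\ge0$, so $n$ is even. By \eqref{circle} and dominated convergence,
$$
|\Gamma(p,r)(\xi)|\le C|\xi|^n\int_{\Sp}b\,\min(1,\theta^2|\xi|^2)\,d\sigma=o(|\xi|^{n+2}).
$$
By \eqref{pr}, the polynomial $\tilde p-\Gamma(p,p)$ therefore has degree at most $n+1$.

The part of $\Gamma(p,p)$ of degree $2n$ is $\int bH(\xi^+)H(\xi^-)\,d\sigma$. It is not zero, because $H>0$ almost everywhere. On the other hand $\deg\tilde p\le n+3$, and the part of degree $n+3$ is $\frac12T(\xi\cdot\nabla_xT)|\xi|^2H$. Hence $2n\le n+3$, so $n=2$, and then $\nabla_xT=0$. The terms of degree four give
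\begin{equation}\label{four}
\Gamma(H,H)=\big(\tfrac12\partial_tT\,|\xi|^2+T\,(\xi\cdot\nabla_x)u\cdot\xi\big)H .
\end{equation}

Write $H=E\xi\cdot\xi$ with $E\ge0$. Let $|\xi|=1$ and $\sigma=\cos\theta\,\xi+\sin\theta\,e$, with $e\perp\xi$. Up to terms odd in $e$, the product $H(\xi^+)H(\xi^-)$ equals
$$
\tfrac14\sin^2\theta\,H(\xi)H(e)+\tfrac1{16}\sin^4\theta\,\big[(H(\xi)-H(e))^2-4(E\xi\cdot e)^2\big].
$$
The means over $e$ of $H(e)$, $(E\xi\cdot e)^2$ and $H(e)^2$ are, respectively,
$$
\tfrac12(\tr E-H),\qquad\tfrac12(|E\xi|^2-H^2),\qquad\tfrac18\big[(\tr E-H)^2+2(\tr E^2-2|E\xi|^2+H^2)\big],
$$
where $H=H(\xi)$. Restoring the homogeneity, we find that, modulo $H$,
$$
\Gamma(H,H)\equiv\frac1{128}\Big(\int_{\Sp}b\sin^4\theta\,d\sigma\Big)|\xi|^2\big(m|\xi|^2-20|E\xi|^2\big),\qquad m=(\tr E)^2+2\tr E^2 .
$$
Suppose that $E$ is not scalar. Then $H$ is coprime to $|\xi|^2$, so by \eqref{four} it divides the last factor. That is, $20E^2+m'E-mI=0$ for some real $m'$. Since $m>0$, the polynomial $20s^2+m's-m$ has exactly one nonnegative root. All the eigenvalues of $E$ are then equal, a contradiction.
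\end{proof}

\smallskip\noindent
{\bf The triangular system for the other terms.} In case $(a)$ we have $r=0$ by assumption. In case $(b)$, the same conclusion follows from \eqref{pr}, Lemma \ref{degree} and the next result.

\begin{proposition}\label{single}
Let $b$ be the Maxwell kernel. Let $p=\rho+w\cdot\xi+c|\xi|^2$, where either $c\ne0$ or $p$ is a nonzero constant. If $r$ is a Gaussian sum and $\Gamma(p,r)$ equals a polynomial up to $O(|\xi|^{-\infty})$, then $r=0$.
\end{proposition}

\begin{proof}
Put $\cK r=2\Gamma(1,r)$ and $p^\circ=p-\rho$. From $p(\xi^\pm)=p(\xi)-p^\circ(\xi^\mp)$ we get
\begin{equation}\label{comm}
2\Gamma(p,r)=p\,\cK r-\cK(p^\circ r).
\end{equation}

{\bf 1). The expansion of $\cK r$.} Let $g_-(\tau)d\tau$ and $g_+(\tau)d\tau$ be the images of $b\,d\sigma$ under $\tau=\sin(\theta/2)$ and $\tau=\cos(\theta/2)$. By Lemma \ref{arith}, $g_+$ is analytic near $0$, and $g_-(\tau)=\tau^{-3/2}g(\tau)$ with $g=\sum g_j\tau^j$ analytic near $0$. For $j\ge0$ and $\omega\in\Sp$, put
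$$
r_j(\omega)=\int_0^\infty s^{j-\frac32}\big(r(s\omega)-\delta_{j0}\,r(0)\big)\,ds .
$$
We regard functions on $\Sp$ as linear forms on the finite sums of spherical harmonics. Multiplication by $w\cdot\omega$ acts on such forms. Let $\cF_j$ be the operator which multiplies the harmonics of degree $\ell$ by the Taylor coefficient $[\tau^j](gL_\ell)$. We claim that, after testing against any spherical harmonic,
\begin{equation}\label{Kexp}
\cK r(k\omega)\sim\sum_{j\ge0}k^{\frac12-j}\,\cF_jr_j+(\text{a series in the powers }k^{-j},\ j\ge0)
\end{equation}
as $k\to+\infty$.

Let $Y$ be a harmonic of degree $\ell$, and let $r_Y(s)=\int r(s\omega)Y(\omega)\,d\omega$. For $\xi=k\omega$, each of $\xi^\pm$ has the form $k\tau e$, where $e$ runs over the circle $e\cdot\omega=\tau$. Also, $r_Y(0)=0$ if $\ell\ge1$. So the Funk--Hecke formula gives
\begin{align*}
\int_{\Sp}\cK r(k\omega)Y(\omega)\,d\omega={}&\int_0^1g_-(\tau)L_\ell(\tau)\big(r_Y(k\tau)-r_Y(0)\big)\,d\tau\\
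&+\int_0^1g_+(\tau)\big(L_\ell(\tau)r_Y(k\tau)-r_Y(k)\big)\,d\tau .
\end{align*}
Fix a small $\tau_0>0$. On $(\tau_0,1)$, both $g_-$ and $(1-\tau)g_+$ are integrable. This interval therefore contributes a constant plus $O(k^{-\infty})$.

On $(0,\tau_0)$, insert the Taylor expansions of $gL_\ell$ and $g_+L_\ell$, with remainders $O(\tau^J)$. In the first integral, the power $\tau^{j-3/2}$ gives $k^{1/2-j}\int r_jY$, up to a constant and $O(k^{-\infty})$. The remainder gives a constant plus $O(k^{1/2-J})$. The second integral gives integer powers of $k$, up to $O(k^{-1-J})$. This proves \eqref{Kexp}.

\smallskip
{\bf 2). The induction.} We have $(p^\circ r)_j=c\,r_{j+2}+(w\cdot\omega)r_{j+1}$. By assumption, no half-integer power of $k$ appears in \eqref{comm}. If $p$ is constant, this means that $\cF_jr_j=0$ for all $j$. If $c\ne0$, the coefficient of $k^{5/2-j}$ gives
\begin{equation}\label{tri}
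c\,(\cF_j-\cF_{j-2})r_j=\cF_{j-2}\big((w\cdot\omega)r_{j-1}\big)-(w\cdot\omega)\cF_{j-1}r_{j-1}-\rho\,\cF_{j-2}r_{j-2},
\end{equation}
where $\cF_{-1}=\cF_{-2}=0$.

For $j\ge1$, the operators $\cF_j$ and $\cF_j-\cF_{j-2}$ are injective. Indeed, their eigenvalues are $[\tau^j](gL)$, with $L=L_\ell$ or $L=(1-\tau^2)L_\ell$. The polynomial $L$ has rational coefficients, and $L(0)$ and $L'(0)$ are not both zero. So each eigenvalue is a nontrivial rational combination of $g_0,\dots,g_j$. It is nonzero by Lemma \ref{arith}.

For constant $p$ we conclude that $r_j=0$ for $j\ge1$. For $c\ne0$, equation \eqref{tri} with $j=0$ gives $\cF_0r_0=0$, and $r_0$ enters the other equations only through $\cF_0r_0$. By induction, we again get $r_j=0$ for all $j\ge1$.

Thus, for each $\omega$, all the moments of the function $s^{-1/2}r(s\omega)\mathbf 1_{s>0}$ vanish. This function is integrable and has Gaussian decay. Its Fourier transform is therefore entire and identically zero, and $r=0$.
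\end{proof}

\begin{remark}\label{iso}
Proposition \ref{single} is false for $b=1/(4\pi)$. For $p=1+|\xi|^2$ and $r=e^{-|\xi|^2}$, one finds $2\Gamma(p,r)=2-p-r$. So this step needs some information on the kernel.
\end{remark}

\smallskip\noindent
{\bf The dependence on time and space.} It remains to solve a finite system of differential equations.

\begin{proposition}\label{pde}
Suppose that, on a cylinder, the transform of a solution of \eqref{BE} is
$$
\phi=(\rho+w\cdot\xi+c|\xi|^2)\,e^{\frac12T|\xi|^2+u\cdot\xi},
$$
with smooth coefficients and $\rho,c,T>0$. Then $w=0$ and the solution has the form \eqref{Nik}.
\end{proposition}

\begin{proof}
With $p=\rho+p^\circ$ as above, we have
$$
\Gamma(p,p)=\int_{\Sp}b\,p^\circ(\xi^+)p^\circ(\xi^-)\,d\sigma=\mu\Big[c^2|\xi|^4+2c|\xi|^2w\cdot\xi+\tfrac32(w\cdot\xi)^2-\tfrac12|w|^2|\xi|^2\Big].
$$
The terms of degree five in $\tilde p=\Gamma(p,p)$ give $T=T(t)$. Write $\nabla=\nabla_x$ and $D=\partial_t+u\cdot\nabla$. Then
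\begin{align*}
\tilde p={}&Dp+T\xi\cdot\nabla p+p\operatorname{div}u+\nabla\cdot\nabla_\xi p+(\nabla_\xi p\cdot\nabla)u\cdot\xi\\
&+p\,\big[\tfrac12T'|\xi|^2+T(\xi\cdot\nabla)u\cdot\xi+Du\cdot\xi\big].
\end{align*}
The terms of degree four show that, for some function $\kappa$,
\begin{equation}\label{e4}
\partial_iu_k+\partial_ku_i=2\kappa\delta_{ik},\qquad \tfrac12T'+\kappa T=\mu c .
\end{equation}
The terms of degrees three, two and zero then give
\begin{gather}
\mu w=Du+T\,\nabla c/c,\label{e3}\\
\begin{split}
&T(\xi\cdot\nabla)w\cdot\xi+(w\cdot\xi)(Du\cdot\xi)-\tfrac32\mu(w\cdot\xi)^2\\
&\qquad\qquad=-\big(Dc+5\kappa c+\mu\rho c+\tfrac12\mu|w|^2\big)|\xi|^2,
\end{split}\label{e2}\\
D\rho+3\kappa\rho+\operatorname{div}w=0.\label{e0}
\end{gather}

By \eqref{e4}, $u$ is a conformal Killing field on a ball of $\R^3$. By Liouville's classification of such fields,
$$
u=u_0+(\kappa_0I+W)x+2(e\cdot x)x-|x|^2e,
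$$
where $W$ is antisymmetric and $u_0,\kappa_0,W,e$ are smooth functions of $t$. Fix $t$. Then $Du$ is a polynomial in $x$, the function $c$ is affine, and $w$ is rational by \eqref{e3}. So the left side of \eqref{e2} is rational in $x$, and it is a multiple of $|\xi|^2$ for every $x\in\R^3$ with $c\ne0$.

Suppose that $Du\not\equiv0$. Let $m$ be its degree and $V$ its leading part. Along a generic ray $x=sx_0$ we have $\nabla c/c=O(s^{-1})$, and the left side of \eqref{e2} is
$$
-\frac{s^{2m}}{2\mu}\big(V(x_0)\cdot\xi\big)^2+O(s^{2m-1}).
$$
For large $s$ this is not a multiple of $|\xi|^2$. Hence $Du=0$.

The cubic part of $Du$ equals $2|e|^4e$ at $x=e$, so $e=0$. Thus $\kappa$ and $c$ depend only on $t$, and $w=0$ by \eqref{e3}. The symmetric part of $\nabla Du=0$ reads $(\kappa'+\kappa^2)I+W^2=0$. An antisymmetric $3\times3$ matrix is singular, so $\kappa'+\kappa^2=0$ and $W=0$. It also follows that $u_0'+\kappa u_0=0$. Therefore
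$$
\kappa=l_1/l,\qquad u=(l_1x+v_0)/l,\qquad l=l_0+l_1t>0 .
$$
Now \eqref{e2} becomes $c'+5\kappa c+\mu\rho c=0$. So $\rho$ depends only on $t$, and \eqref{e0} gives $\rho=\rho_0l^{-3}$. The function $k=l^2c/\rho$ satisfies $k'=-\mu\rho_0l^{-3}k$. By \eqref{e4}, the quantity $\Theta=l^2T+2k$ is constant. Hence $\phi$ is the transform of \eqref{Nik}.
\end{proof}

\section{The proof of the main theorems}\label{S5}

\noindent
{\bf The proof of Theorem \ref{nonmax}$(i)$.} Let $N\ge1$. Choose $\omega$ as in Proposition \ref{nonzero}, and such that distinct matrices $A_j$ give distinct values $A_j\omega\cdot\omega$, and distinct vectors $a_j$ give distinct values $a_j\cdot\omega$. Put
$$
\alpha_j=\tfrac12A_j\omega\cdot\omega>0,\qquad\nu_j=a_j\cdot\omega .
$$
Number the terms so that the pairs $(\alpha_j,\nu_j)$ decrease strictly in the lexicographic order. The identity $Q(f,f)=\sum R_je^{-q_j}$ extends to complex $v$. At $v=i\lambda\omega$ it gives
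\begin{equation}\label{imag}
\sum_{j,k}e^{\lambda^2(\alpha_j+\alpha_k)+i\lambda(\nu_j+\nu_k)}I_{jk}(\lambda)=O\big(\lambda^Ce^{\lambda^2\alpha_1}\big).
\end{equation}

We use the following observation. Suppose that a finite sum $\sum_\nu e^{i\nu\lambda}J_\nu(\lambda)$, with distinct real frequencies $\nu$, is $O(\lambda^{-\infty})$, and that each $J_\nu$ has an expansion in decreasing powers of $\lambda$. Then all these expansions are zero. Otherwise the coefficient of the highest power would be a nonzero trigonometric sum which tends to $0$.

Divide \eqref{imag} by $e^{2\lambda^2\alpha_1}$. Up to $O(\lambda^{-\infty})$, only the pairs with $A_j=A_k=A_1$ remain, and each of these $I_{jk}$ has an expansion. Among them, only $(1,1)$ has the frequency $2\nu_1$. So the expansion of $I_{11}$ is zero. By Proposition \ref{nonzero}$(i)$, $f_1$ is a multiple of a Maxwellian. In particular, $A_1$ is scalar and $I_{11}\equiv0$.

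Suppose that $N\ge2$, and divide \eqref{imag} by $e^{\lambda^2(\alpha_1+\alpha_2)}$. The right side is again negligible, because $\alpha_2>0$. Up to symmetry, the remaining pairs have $j\le k$, $k\ge2$, $A_j=A_1$ and $A_k=A_2$. Each of these $I_{jk}$ has an expansion, and only $(1,2)$ has the frequency $\nu_1+\nu_2$. So the expansion of $I_{12}$ is zero, which contradicts Proposition \ref{nonzero}$(ii)$. Hence $f=f_1$.

\smallskip\noindent
{\bf The proof of Theorem \ref{nonmax}$(ii)$.} Let $Z_m$ be one of the sets of Lemma \ref{family}. For each $v$, the difference between $f$ and the family given by that lemma is $C^1$ and vanishes on $Z_m$. Its gradient therefore vanishes at every density point of $Z_m$. At such a point,
$$
Q(f,f)=(\partial_t+v\cdot\nabla_x)\sum_jP_je^{-q_j}=\sum_jR_je^{-q_j}
$$
with polynomials $R_j$. By $(i)$, $f$ is a multiple of a Maxwellian there. The first claim follows from Lebesgue's density theorem.

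The multiples of Maxwellians form a closed subset of $\Sch$. Indeed, a nonzero limit has constant sign, hence nonzero mass and positive temperature, so the parameters converge. This gives the second claim.

\smallskip\noindent
{\bf The proof of Theorem \ref{max}.} The sets $Z_m$ cover $\Omega$. By Baire's theorem, the union of their interiors is dense. Near each point of this union, either $f=0$ or Section \ref{S4} applies. By Lemma \ref{degree} and Propositions \ref{single} and \ref{pde}, on a dense subset of $\Omega_+=\{(t,x):f(t,x,\cdot)\ne0\}$ we have
\begin{equation}\label{form}
\phi=\rho\,(1+\varepsilon|\xi|^2)\,e^{\frac12T|\xi|^2+u\cdot\xi},\qquad\rho>0,\qquad T\ge3\varepsilon\ge0 .
\end{equation}
The inequality $T\ge3\varepsilon$ expresses that $f\ge0$ at $v=u$.

The expansion
$$
\log\phi=\log\rho+u\cdot\xi+(\tfrac12T+\varepsilon)|\xi|^2-\tfrac12\varepsilon^2|\xi|^4+\cdots
$$
expresses $\rho$, $u$, $T+2\varepsilon$ and $\varepsilon^2$ through the mass and the cumulants of $f$. These are smooth on $\Omega_+$. Passing to the limit in the Fourier transforms, we obtain \eqref{form} on all of $\Omega_+$.

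Let $\Omega_*=\{\varepsilon>0\}\subset\Omega_+$. If $\Omega_*$ is empty, then $f$ is a multiple of a Maxwellian everywhere. Otherwise the coefficients in \eqref{form} are smooth on the open set $\Omega_*$. By Proposition \ref{pde}, $f$ is a BKW solution near each point of $\Omega_*$.

Fix one of these BKW solutions, $f_*$. Let $\mathcal O$ be the interior of the set of points of $\Omega$ at which $f_*$ is defined and equal to $f$. Let $z\in\Omega\cap\overline{\mathcal O}$. The density of $f$ is bounded near $z$, so $l>0$ at $z$. Since $5k\le\Theta$ on $\mathcal O$, the solution $f_*$ is defined near $z$. By continuity $f=f_*$ at $z$, so $z\in\Omega_*$. Near $z$, both $f$ and $f_*$ are then real analytic, and they agree on an open set. Hence $z\in\mathcal O$. As $\Omega$ is connected, $\mathcal O=\Omega$.

\smallskip\noindent
{\bf The proof of Theorem \ref{main}.} For hard spheres and for $\nu\ne4$, we have $\gamma\in(-3,1]\setminus\{0\}$, and Theorem \ref{nonmax} applies. For $\nu=4$, Theorem \ref{max}$(b)$ applies, because a difference of scalar matrices is zero or invertible. \qed

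\section{Appendix}\label{app}

We prove here the property of the Maxwell kernel used in Section \ref{S4}.

\begin{lemma}\label{arith}
The Maxwell kernel is positive for $0<\theta<\pi$. Let $g_-(\tau)d\tau$ and $g_+(\tau)d\tau$ be the images of $b\,d\sigma$ under $\tau=\sin(\theta/2)$ and $\tau=\cos(\theta/2)$. Near $\tau=0$, the function $g_+$ is analytic, and
$$
g_-(\tau)=\tau^{-3/2}\sum_{j\ge0}g_j\tau^j,
$$
where the series converges and the $g_j$ are linearly independent over $\mathbb Q$.
\end{lemma}

\begin{proof}
{\bf 1). The deflection angle.} We start from the classical scattering formula; see \cite[Chapter II]{Cer}. Let $z>0$ be the impact parameter, divided by the distance of closest approach in a head-on collision. For the potential $r^{-4}$, the measure $b\sin\theta\,d\theta$ is a constant multiple of $|d(z^2)|$, and
$$
\pi-\theta=2z\int_0^{y_0}\frac{dy}{\sqrt{1-z^2y^2-y^4}},
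$$
where $y_0$ is the positive zero of the radicand. Put $m=y_0^4\in(0,1)$ and $y=y_0\sin\psi$. Then
\begin{equation}\label{param}
z^2=\frac{1-m}{\sqrt m},\qquad \pi-\theta=2\sqrt{1-m}\int_0^{\pi/2}\frac{d\psi}{\sqrt{1+m\sin^2\psi}} .
\end{equation}
Both expressions have negative derivative in $m$, so $b>0$. Near $m=1$, the functions $z^2$ and $\cos(\theta/2)$ are analytic in the variable $\sqrt{1-m}$, and the second has a simple zero. So $g_+$ is analytic near $0$.

\smallskip
{\bf 2). The expansion in $\theta$.} Put $m=16w$. Then \eqref{param} reads
$$
1-\frac\theta\pi=\sqrt{1-16w}\ \sum_{n\ge0}\binom{2n}{n}^2(-w)^n=1-12w+36w^2+\cdots .
$$
Both factors belong to $1+4w\mathbb Z[[w]]$. Hence
$$
X:=\frac{\theta}{4\pi}=3w-9w^2+\cdots\in\mathbb Z[[w]],
$$
and the inverse series $w(X)$ has coefficients in $\mathbb Z[1/3]$. It follows that
$$
z^4=\frac{(1-16w)^2}{16w}=\frac{3}{16X}\big(1+h(X)\big),\qquad h(X)=-\frac{35}{3}X+\cdots\in\mathbb Z[1/3][[X]].
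$$
All these series converge near $0$. Write $\sqrt{1+h(X)}=\sum s_jX^j$, so that
$$
s_j=\sum_{i=0}^j\binom{1/2}{i}[X^j]h^i\in\mathbb Q .
$$
Let $v_2$ be the $2$-adic valuation. Then $v_2\binom{1/2}{i}=-i-v_2(i!)$, which decreases strictly with $i$. The numbers $[X^j]h^i$ have nonnegative valuation, and $[X^j]h^j=(-35/3)^j$ has valuation zero. So the term $i=j$ has strictly smaller valuation than all the others. Therefore $s_j\ne0$ for every $j$.

\smallskip
{\bf 3). The expansion in $\tau$.} For $\tau=\sin(\theta/2)$ we have $X=(\arcsin\tau)/(2\pi)$. With a constant $C>0$,
$$
z^2=C\sum_{i\ge0}\frac{s_i}{(2\pi)^i}\,\tau^{i-\frac12}\Big(\frac{\arcsin\tau}{\tau}\Big)^{i-\frac12}=C\sum_{j\ge0}e_j\tau^{j-\frac12}.
$$
The Taylor coefficients of $(\arcsin\tau/\tau)^{i-1/2}$ are rational. Since $s_j\ne0$, the number $e_j$ is a polynomial in $1/\pi$ of degree exactly $j$, with rational coefficients. By Lindemann's theorem $\pi$ is transcendental, so the $e_j$ are linearly independent over $\mathbb Q$. Finally $g_j=C'(\frac12-j)e_j$, where $C'\neq0$ does not depend on $j$.
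\end{proof}

\end{document}
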